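\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Bg}{\mathbb{B}_g}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}

\title[The trivial zero of the standard $p$-adic $L$-function]{The trivial zero of the standard $p$-adic $L$-function of a Siegel form via a congruence of $q$-expansions}
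\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
We give a short proof of Rosso's formula for the derivative of the standard $p$-adic $L$-function of a Siegel form of genus $g$ and weight $g+1$ which is Steinberg at $p$. The formula is read off from one congruence between two explicit $q$-expansions. No two-variable $p$-adic $L$-function is needed.
\tableofcontents

\section{Introduction}
The $p$-adic $L$-function of a motive interpolates critical $L$-values multiplied by a modified Euler factor at $p$, so it has a zero whenever this factor does. Following Mazur--Tate--Teitelbaum \cite{MTT}, Greenberg \cite{Gr} and Benois \cite{Ben} predict that the $L$-value then reappears in the leading term, multiplied by an $\ell$-invariant defined by Galois cohomology. We consider this prediction for the standard $L$-function of a Siegel form.

Fix an odd prime $p$, an integer $N\geq1$ prime to $p$ and an isomorphism $\C\cong\C_p$. Let $f$ be a cuspidal Siegel eigenform of genus $g$, weight $g+1$, level $\G_0(Np)$ and trivial Nebentypus, whose $U_p$-eigenvalue $\alpha$ is a $p$-adic unit. Let $\beta_1,\dots,\beta_g$ be its Satake parameters at $p$. As in \cite{Ros}, $f$ is called \emph{$\G_0(p)$-Steinberg} if $\beta_g=p^{-1}$ and the corresponding entry of the monodromy operator is non-zero. The second condition matters only for the Galois-theoretic meaning of the $\ell$-invariant.

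Let $\chi$ be a Dirichlet character modulo $N$ with $\chi(p)=1$, for instance the trivial one, and fix a period $\Omega(f)\in\C^\times$. The choice of period scales both sides of every formula below in the same way. We write $\Ll^{(Np)}(\St(f),\chi,s)$ for the twisted standard $L$-function without its Euler factors at $Np$. Finite order characters $\eps$ of $1+p\Z_p$ are viewed as even Dirichlet characters, with Gauss sums $G(\eps)$. The following result goes back to B\"ocherer--Schmidt \cite{BS}; we recover it along the way.

\begin{theo}\label{ThmA}
There is a unique bounded $\C_p$-valued measure $\mu$ on $1+p\Z_p$, of total mass zero, such that for every $\eps$ of conductor $p^n>1$
\[
\int\eps\,d\mu=\frac{1}{G(\eps)^g(\beta_1\cdots\beta_g)^n}\,\frac{\Ll^{(Np)}(\St(f),\chi\eps,0)}{\Omega(f)}.
\]
\end{theo}

Put $L_p(f,\chi,s)=\int y^{-s}d\mu(y)$. This is the restriction to $f$ of the function of \cite{Ros} with the Euler factors at $N$ removed: it comes from the same Eisenstein measure, up to a constant and a power of $\langle N\rangle^{s}$ which do not affect the next statement. (We write the twist as $\eps$ where \cite{Ros}, using a Hermitian pairing, writes $\eps^{-1}$.) The main theorem of \cite{Ros} is the case $\chi=1$ of the following.

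\begin{theo}\label{ThmB}
Assume that $f$ is $\G_0(p)$-Steinberg and that the ordinary Hecke algebra is \'etale over the weight space at the point defined by $f$. Then
\[
\frac{\mathrm d}{\mathrm ds}L_p(f,\chi,s)\Big\vert_{s=0}=\ell^{\mathrm{al}}(\St(f))\,E^*(f)\,\frac{\Ll^{(Np)}(\St(f),\chi,0)}{\Omega(f)},
\]
where $\ell^{\mathrm{al}}(\St(f))$ is the Greenberg--Benois invariant computed in \cite{RosLinv}, recalled in \eqref{linv}, and
\[
E^*(f)=\frac{\prod_{i=1}^{g-1}(1-\beta_i^{-1}p^{-1})}{\prod_{i=1}^g(1-\beta_i)}.
\]
\end{theo}

Here $E^*(f)$ is the interpolation factor $E(f,0)$ of \cite{Ros} with its vanishing term deleted. The expression displayed in the 2016 preprint is misprinted: its denominator $\prod(1-\beta_ip)$ is zero. \'Etaleness is understood as in \cite{LR}. Equivalently, the component through $f$ is \'etale there and its idempotent can be specialized at $f$, which is how the hypothesis is used in \cite{Ros}.

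The earlier proofs are those of Rosso, for $g=1$ in \cite{RosPB} and for all $g$ in \cite{Ros}, and of Liu--Rosso \cite{LR}, who also treat vector weights (we do not). They follow Greenberg--Stevens \cite{GS}. One constructs a $p$-adic $L$-function in the weight and cyclotomic variables, which requires interpolating differential operators. One proves its interpolation formula in all weights, deduces from the $p$-old members of the family that it vanishes on a line, and factors it on another line through an improved $p$-adic $L$-function.

We replace these steps by a direct comparison of two $q$-expansions of genus $g$, each in one $p$-adic variable $\varpi$. The first, $\bC$, is the cyclotomic Eisenstein measure in the fixed weight $g+1$. The second, $\bH$, is a family of varying weight. For an explicit Hecke operator $Q(1)$ at $p$ we show that
\begin{equation}\label{key}
\bC\equiv0\pmod{\varpi},\qquad U_p^2\,\bC\equiv Q(1)\,\bH\pmod{\varpi^2}.
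\end{equation}
The reason is that every term of every coefficient of $\bC$ contains a Kubota--Leopoldt $L$-function with a trivial zero. The factor which would call for differential operators is therefore invisible to first order, and what remains is inclusion--exclusion over the subspaces of $\mathbb F_p^g$. Theorem \ref{ThmB} follows by pairing the first-order term of \eqref{key} with $f$. The pullback formula is used only for $f$ itself, and its archimedean constant only needs to be non-zero. We use no multiplicity one hypothesis and no other member of the family through $f$.

The inputs we quote are Shimura's Fourier expansion of Siegel Eisenstein series, the classical pullback formula, the Kubota--Leopoldt function and the finiteness of the ordinary Hecke algebra. As in \cite{Ros,LR}, the value of the $\ell$-invariant is taken from \cite{RosLinv}.

Several ideas are borrowed. Trading the cyclotomic derivative for a derivative in the weight is due to \cite{GS}, and the use of the untwisted Eisenstein series for this purpose is due to \cite{RosPB,Ros}. The inclusion--exclusion is a $q$-expansion counterpart of the relation between twisted and untwisted series in \cite[(7.13$'$)]{BS}. Working with an Eisenstein family only to first order is in the spirit of \cite{DDP} and, for a diagonal restriction which vanishes, of \cite{DPV}.

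\section{Siegel forms and Hecke operators}\label{Sforms}
Let $\Hbb_g$ be the Siegel upper half space and $M_k(M)$ the space of holomorphic forms of genus $g$, weight $k$, level $\G_0(M)$ and trivial Nebentypus. We write $F=\sum_Ta(T,F)q^T$, with $T\geq0$ half-integral. Define
\[
a(T,U_dF)=a(dT,F),\qquad a(T,U_{p,j}F)=\sum_Da(D^tTD,F)\quad(0\leq j\leq g),
\]
where $\det D=p^j$ and $D\Z^g$ runs once through the sublattices of $\Z^g$ of index $p^j$ containing $p\Z^g$. Thus $U_{p,0}=1$ and $U_{p,g}=U_p^2$. If every prime factor of $d$ divides $M$, then $U_d$ maps $M_k(Md)$ to $M_k(M)$.

By \emph{Hecke operators} we mean polynomials in $U_p$, the $U_{p,j}$ and the usual operators at primes $l\nmid Np$. One may also include the usual operators at $l\mid N$; nothing below changes. Hecke operators commute, and each Fourier coefficient of $tF$ is a finite linear combination of those of $F$. We write $tf=x(t)f$.

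The Satake parameters of $f$ at $p$ are defined by
\begin{equation}\label{satake}
\sum_{j=0}^g(-1)^jp^{j(j-1)/2}x(U_{p,j})X^j=\prod_{i=1}^g(1-p^g\beta_iX).
\end{equation}
We shall use the polynomial with the operators in the opposite order,
\[
Q(X)=\sum_{j=0}^g(-1)^jp^{j(j-1)/2}U_{p,g-j}X^j.
\]
Comparing coefficients in \eqref{satake} gives
\begin{equation}\label{Qf}
\beta_1\cdots\beta_g=p^{-g(g+1)/2}\alpha^2,\qquad x(Q(X))=\alpha^2\prod_{i=1}^g(1-\beta_i^{-1}p^{-1}X).
\end{equation}
The last polynomial has $p$-integral coefficients, and degree at most one modulo $p$. Hence the numbers $\beta_i^{-1}p^{-1}$ are integral and at most one of them is a unit. In particular no $\beta_i$ equals $1$, and if $\beta_g=p^{-1}$ then $X=1$ is a simple root.

Let $W_M=M^{-1/2}\left(\begin{smallmatrix}0&-1\\M&0\end{smallmatrix}\right)\in\mathrm{Sp}_{2g}(\R)$. For $Np\mid M$ and $F\in M_{g+1}(M)$ we use the bilinear form of the Petersson product,
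\[
[F,f]_M=\int_{\G_0(M)\backslash\Hbb_g}F(z)\,(f\vert W_M)(-\bar z)\;d(\mathrm{Re}\,z)\,d(\mathrm{Im}\,z).
\]
For a Hecke operator $t$ and for $d\mid(Np)^\infty$, the usual adjunction formulas read
\begin{equation}\label{adj}
[tF,f]_{Np}=x(t)[F,f]_{Np},\qquad[U_dF,f]_{Np}=[F,f]_{Npd},
\end{equation}
with $F$ of level $Np$ and $Npd$ respectively. (In weight $k$ the second formula has a factor $d^{g(k-g-1)/2}$.)

\section{Eisenstein series and their pullbacks}\label{Eis}
This section recalls two classical results in the normalization we need. Dirichlet $L$-functions are always deprived of their Euler factors at $Np$, and $\G_n(s)=\prod_{j=0}^{n-1}\G(s-j/2)$.

\subsection{Fourier coefficients}
Let $\psi$ be a Dirichlet character whose modulus has the same prime factors as $Np$, with $\psi(-1)=(-1)^k$. For a rational matrix $R$, let $\nu(R)$ be the least common denominator of its minors. For $Z\in\Hbb_{2g}$ let $\mathcal E_k(Z,s,\psi)$ be the meromorphic continuation of
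\[
L(s,\psi)\prod_{i=1}^gL(2s-2i,\psi^2)\sum_{R\in\mathrm{Sym}_{2g}(\Q)}\frac{\psi(\nu(R))\,\nu(R)^{-s}}{\det(Z+R)^{k}}\left(\frac{\det\mathrm{Im}\,Z}{\vert\det(Z+R)\vert^2}\right)^{\frac{s-k}2}.
\]
Let $I$ be a half-integral symmetric matrix of size $2g$ and rank $2g-r$, with $r_-$ negative eigenvalues. If $r$ is even, let $\sigma_I$ be the character of $\Q\big(\sqrt{(-1)^{g-r/2}\det I_0}\big)$, where $I_0$ is the non-degenerate part of $I$. By \cite[Propositions 16.9, 16.10]{ShBook} and \cite[\S4]{ShConf}, the $I$-th Fourier coefficient of $\mathcal E_k$ is
\begin{equation}\label{shimura}
W_k(\mathrm{Im}\,Z,I,s)\,\frac{\G_r(s-g-\frac12)}{\G_{2g-r_-}(\frac{s+k}2)\,\G_{r+r_-}(\frac{s-k}2)}\,A(I,s,\psi),
\end{equation}
where
\[
A(I,s,\psi)=L(s-g-\tfrac r2,\psi\sigma_I)\prod_{i=1}^{\lceil r/2\rceil}L(2s-2g+1-2i,\psi^2)\prod_{l\nmid Np}P_l(I,\psi(l)l^{-s}),
\]
the first factor being omitted for odd $r$. The polynomial $P_l(I,X)\in\Z[X]$ depends only on the $\mathrm{GL}_{2g}(\Z_l)$-class of $I$, and is $1$ for almost all $l$. The function $W_k(Y,I,s)$ is entire in $s$. For $I\geq0$ and $s=2g+1-k$ it equals $e^{-2\pi\tr(IY)}$ times a non-zero constant depending only on $g$ and $k$.

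\begin{prop}\label{Fourier}
Let $k=g+1+m$ with $m\geq0$. Then $\mathcal E_k(Z,s,\psi)$ is regular at $s=g-m$. Up to a non-zero constant depending only on $g$ and $k$, its value there is
\[
E_{k,\psi}=\sum_{I\geq0}2^{-\lfloor r/2\rfloor}A(I,g-m,\psi)\,q^I.
\]
\end{prop}
\begin{proof}
All the $L$-functions in $A$ are evaluated at integers $\leq0$, so they are finite. In \eqref{shimura} the numerator has a pole of order $\lfloor r/2\rfloor$ and the denominator one of order $\lfloor(r+r_-)/2\rfloor$. For $r_-=0$ the quotient tends to $2^{-\lfloor r/2\rfloor}/\G_{2g}(g+\frac12)$. For $r_->0$ it tends to zero, unless $r_-=1$ and $r$ is even. In that case $\psi\sigma_I(-1)=(-1)^{m+r/2}$, and so $L(-m-r/2,\psi\sigma_I)=0$. (For the trivial character at $0$, the zero comes from the missing Euler factor at $p$.)
\end{proof}

\subsection{The pullback formula}
From now until \S\ref{parity} we assume that $\chi(-1)=(-1)^{g+1}$, which is the condition for $s=0$ to be critical. Let $\eps$ have conductor $p^n$, with $n=0$ for the trivial character $\one$. Put $c=Np^n$ and $M=c^2p$. Let $\xi=\chi\eps$, a character modulo $c$, and let $\psi$ be the character modulo $M$ that it induces. Thus $\xi(p)=1$ if $n=0$, and $\xi(p)=0$ otherwise. For $k\geq g+1$ with $k\equiv g+1\bmod2$, the twisted pullback of \cite[\S2]{BS} is
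\[
E^{\eps}_k(z,w)=\sum_{J\in\Mat_g(\Z/c\Z)}\xi(\det J)\,E_{k,\psi}\begin{pmatrix}z&J/c\\J^t/c&w\end{pmatrix}.
\]
It belongs to $M_k(M)$ in each of the variables $z,w\in\Hbb_g$.

\begin{prop}[B\"ocherer--Schmidt]\label{pullback}
There is a constant $C\neq0$, independent of $\eps$, such that
\[
[E^{\eps}_{g+1}(\cdot,w),f]_M=C\,c^{g^2}\,\frac{\Ll^{(Np)}(\St(f),\chi\eps,0)}{\prod_{i=1}^g(1-\xi(p)\beta_i)}\,\alpha f(w).
\]
\end{prop}
\begin{proof}
This is \cite[Theorem 3.1]{BS} in the case with no differential operator. We recall the computation so that the normalization can be checked.

For $\mathrm{Re}\,s$ large, the twisted pullback of the sum defining $\mathcal E_{g+1}$ runs over rational symmetric matrices $\left(\begin{smallmatrix}R_1&Y\\Y^t&R_4\end{smallmatrix}\right)$ such that $R_1$, $R_4$ and $D=cY$ are integral at the primes dividing $M$, and $\det D$ is prime to $c$. The terms with $\det Y=0$ contribute nothing against a cusp form. To any other term attach
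\[
\gamma=\begin{pmatrix}1&R_4\\0&1\end{pmatrix}\begin{pmatrix}0&-Y^t\\Y^{-1}&0\end{pmatrix}\begin{pmatrix}1&R_1\\0&1\end{pmatrix}\in\mathrm{Sp}_{2g}(\Q).
\]
The determinant in this term is $\det(Y)\,j(\gamma,z)\det(\gamma z+w)$, where $j$ is the automorphy factor, and $\nu(R)$ is the prime-to-$M$ part of $\nu(\gamma)/\vert\det Y\vert$. Let $d$ be the prime-to-$M$ part of $\nu(\gamma)$ times the $p$-part of $\det D$. The term then equals $c^{gs}\xi(d)d^{-s}K_s(\cdot,w)\vert\gamma$, where
\[
K_s(z,w)=\det(z+w)^{-g-1}\left(\frac{\det\mathrm{Im}\,z\,\det\mathrm{Im}\,w}{\vert\det(z+w)\vert^2}\right)^{\frac{s-g-1}2}.
\]
This kernel reproduces cusp forms, up to a nowhere vanishing entire factor times $\G_g(\frac s2)/\G_g(\frac{s+g+1}2)$. That quotient is finite and non-zero at $s=g$.

After unfolding we are left with $c^{gs}$ times a series of Hecke operators applied to $f$. At the primes dividing $M$, the matrices $W_M\gamma$ fill, up to a scalar, the double cosets of the matrices $\mathrm{diag}(D^{-1},pD^t)$. By Tamagawa's identity \cite{Tam} and \eqref{satake}, these contribute $\alpha\prod_i(1-\xi(p)\beta_ip^{g-s})^{-1}$. By \cite{Bo}, the other primes contribute $\Ll^{(Np)}(\St(f),\chi\eps,s-g)$ divided by the Dirichlet $L$-functions in front of $\mathcal E_{g+1}$. Now continue to $s=g$.
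\end{proof}

\section{Two families of Eisenstein series}
\subsection{Ordinary families}\label{Hida}
Let $\mathcal O$ be the ring of integers of a large enough finite extension of $\Q_p$, let $\Lambda=\mathcal O[[1+p\Z_p]]$ and let $u=1+p$. For $y\in\Z_p^\times$ we write $[y]\in\Lambda$ for the group element given by the projection $\langle y\rangle\in1+p\Z_p$. If $\mathbf F$ is an element of $\Lambda$, or a $q$-expansion over $\Lambda$, then $\mathbf F(\kappa)$ is its value at a character $\kappa$ of $1+p\Z_p$. From now on $m\geq0$ is a multiple of $p-1$ and $\kappa_m(y)=y^m$. We attach to $\kappa_m$ the weight $k=g+1+m$.

Let $\mathcal R$ be the localization of $\Lambda$ at the kernel of $\one=\kappa_0$. It is a discrete valuation ring with uniformizer $\varpi=([u]-1)/\log_pu$. Define $\partial$ by
\[
a\equiv a(\one)+\varpi\,\partial a\pmod{\varpi^2}.
\]
Then $\partial[y]=\log_py$, so $\partial$ is the derivative in $k$ at $k=g+1$. Congruences between $q$-expansions are meant coefficientwise in $\mathcal R$.

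A $\Lambda$-adic form is a $q$-expansion $\mathbf F$ over $\Lambda$ with $\mathbf F(\kappa_m)\in M_{g+1+m}(Np)$ for all large $m$. The Hecke operators act by their usual formulas, with $l^k$ replaced by $l^{g+1}[l]$.

The ordinary projector is the coefficientwise limit $e=\lim_iU_p^{i!}$. It is defined on any $q$-expansion $\mathbf F$ over $\Lambda$ such that, for infinitely many $\kappa$ among the $\kappa_m$ and the $\eps$, some power of $U_p$ sends $\mathbf F(\kappa)$ to a classical form of level $Np$. Indeed, the limit exists at each such $\kappa$, because the integral forms of given weight and level form a finitely generated $U_p$-stable module. It then exists over $\Lambda$, which is compact and whose elements are determined by infinitely many values.

The module $\mathbb M$ of $\Lambda$-adic forms fixed by $e$ is finite over $\Lambda$ \cite{Hida,Pil}. Let $\T\subset\mathrm{End}_\Lambda(\mathbb M)$ be the algebra generated by the Hecke operators. The \'etaleness hypothesis of Theorem \ref{ThmB} says that the eigenvalues of $f$ define a point $x$ of $\T$ above $\one$, and that the local ring $\T_x$ is \'etale over $\mathcal R$. Thus $\T_x/\varpi^2=\mathcal R/\varpi^2$, and $\partial$ extends to $\T_x$ and to its completion.

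Assume this hypothesis and $\beta_g=p^{-1}$. By Hensel's lemma, the simple root $1$ of $x(Q(X))$ lifts to a root $\Bg$ of $Q(X)$ in the completion of $\T_x$. It is the function $p^{k-g}\beta_g$ on the family. The invariant in Theorem \ref{ThmB} is, as in \cite{Ros},
\begin{equation}\label{linv}
\ell^{\mathrm{al}}(\St(f))=-\frac{\mathrm d\Bg}{\mathrm dk}\Big\vert_{k=g+1}=-\partial\Bg.
\end{equation}
This is the value of the Greenberg--Benois invariant found in \cite[Theorem 1.3]{RosLinv}, under the hypotheses on the Galois representation made there. Factoring $1-X/\Bg$ out of $Q(X)$ and using \eqref{Qf}, we obtain in $\T_x$
\begin{equation}\label{dQ}
Q(1)\equiv\alpha^2\delta\,\varpi\pmod{\varpi^2},\qquad\delta=-\ell^{\mathrm{al}}(\St(f))\prod_{i=1}^{g-1}(1-\beta_i^{-1}p^{-1}).
\end{equation}

\subsection{The two families}
We use the Kubota--Leopoldt function in the following form \cite[Theorem 7.10]{Wa}. Let $j\geq1$, let $\omega$ be the Teichm\"uller character, and let $\theta$ be an $\mathcal O$-valued Dirichlet character of conductor not divisible by $p^2$. Then some element of $(u^j[u]-1)^{-1}\Lambda$ takes the value $L(1-j-m,\theta\eps)$ at every $\eps\kappa_m$. It lies in $\Lambda$ if $\theta\omega^j$ is non-trivial.

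Put $h=\prod_{j=1}^{g+1}(u^j[u]-1)$, which vanishes at no $\eps\kappa_m$. We apply this result to the $L$-values in Proposition \ref{Fourier} (composing with $[y]\mapsto[y]^2$ for those involving $\psi^2$), and we replace $\psi(l)l^m$ by $\chi(l)[l]$ in $P_l$. For each $I\geq0$ this gives $\ba(I)\in h^{-1}\Lambda$ with
\[
\ba(I)(\eps\kappa_m)=2^{-\lfloor r/2\rfloor}A(I,g-m,\chi\eps).
\]
These are the coefficients of the $p$-stabilized Siegel Eisenstein family; compare \cite{Ka}. Set $\ba(I)=0$ if $I$ is not positive semi-definite.

Since $\alpha\neq0$, we can fix a half-integral matrix $S_0>0$ such that $S=pS_0$ satisfies $a(S,f)\neq0$. For $T$ half-integral of size $g$ and $b\in\Mat_g(\Z)$, put
\[
I(T,b)=\begin{pmatrix}NT&b/2\\b^t/2&S\end{pmatrix},\qquad\Phi(b)=\sum_{J\in\Mat_g(\Z/N\Z)}\chi(\det J)\,e^{2\pi i\,\tr(bJ^t)/N}.
\]
If $V$ and $D$ are integer matrices whose determinants are powers of $p$, then
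\begin{equation}\label{inv}
\ba(V^tIV)=\ba(I),\qquad\Phi(Db)=\Phi(b).
\end{equation}
The first equality holds because $A$ has no factor at $p$, and the second because $\chi(p)=1$. We define
\begin{align*}
\bH&=\sum_T\ \sum_{b}\Phi(b)\,\ba(I(T,b))\,q^T,\\
\bC&=\sum_T\ \sum_{p\,\nmid\,\det b}[N^g/\det b]\,\Phi(b)\,\ba(I(T,b))\,q^T.
\end{align*}
The inner sums are finite.

Let $F_k^\eps\in M_k(Np^{2n+1})$ be the form obtained from $E_k^\eps(z,w)$ by taking the $S$-th Fourier coefficient in $w$ and then applying $U_N$.

\begin{lemma}\label{spec}
We have $F^{\one}_{g+1+m}=\bH(\kappa_m)$. If $\eps$ has conductor $p^n>1$, then $F^\eps_{g+1}=p^{ng(g-1)/2}G(\eps)^g\,\bC(\eps)$.
\end{lemma}
\begin{proof}
Twisting multiplies the coefficient of index $I(T,b)$ by $\sum_J\xi(\det J)e^{2\pi i\,\tr(bJ^t)/c}$. For $n=0$ this is $\Phi(b)$. For $n>0$, the Chinese remainder theorem turns it into $\eps(N)^g\Phi(b)$ times the matrix Gauss sum of $\eps$ modulo $p^n$. By \cite[Proposition 6.1]{BS}, the latter is $p^{ng(g-1)/2}G(\eps)^g\eps^{-1}(\det b)$ if $p\nmid\det b$, and zero otherwise.
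\end{proof}

In particular $h\bH$ is a $\Lambda$-adic form, and we put $e\bH=h^{-1}e(h\bH)$. We now prove \eqref{key}.

\begin{prop}\label{cong}
The series $\bC$ has coefficients in $\Lambda$. Moreover $\bC(\one)=0$ and
\[
U_p^2\,\bC\equiv Q(1)\,\bH\pmod{\varpi^2}.
\]
\end{prop}
\begin{proof}
Let $I=I(T,b)\geq0$ with $p\nmid\det b$. Since $2S\equiv0\bmod p$, we have
\[
(-1)^g\det(2I)\equiv(\det b)^2\not\equiv0\pmod p.
\]
So $I$ is non-degenerate, $\sigma_I$ is unramified at $p$, and $\sigma_I(p)=1$. The character $\chi\sigma_I\omega$ is then ramified at $p$, whence $\ba(I)\in\Lambda$. Furthermore $\ba(I)(\one)$ is a multiple of $L(0,\chi\sigma_I)$, which contains the factor $1-\chi\sigma_I(p)=0$. Thus $\ba(I)\equiv0\bmod\varpi$, and $\bC(\one)=0$. As $[N^g/\det b]\equiv1\bmod\varpi$, it also follows that
\begin{equation}\label{drop}
a(T,\bC)\equiv\sum_{p\,\nmid\,\det b}\Phi(b)\,\ba(I(T,b))\pmod{\varpi^2}.
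\end{equation}

We next compute $Q(1)\bH$. Let $D$ be one of the matrices defining $U_{p,g-j}$, and put $D^*=p(D^t)^{-1}$. As $D$ varies, $L=D^*\Z^g$ runs once through the sublattices of $\Z^g$ of index $p^j$ containing $p\Z^g$. The matrix $V=\mathrm{diag}(pD^{-1},1_g)$ transforms $I(D^tTD,b)$ into $I(p^2T,D^*b)$. The matrices $D^*b$ are exactly those whose columns lie in $L$. Hence, by \eqref{inv},
\[
a(T,U_{p,g-j}\bH)=\sum_L\ \sum_{b\Z^g\subset L}\Phi(b)\,\ba(I(p^2T,b)).
\]
If $b$ has corank $\rho$ modulo $p$, the number of $L$ containing $b\Z^g$ is the Gaussian binomial coefficient $\binom{\rho}{j}_p$. By the $q$-binomial theorem,
\[
\sum_{j}(-1)^jp^{j(j-1)/2}\binom{\rho}{j}_p=\prod_{i=0}^{\rho-1}(1-p^i),
\]
which is $1$ for $\rho=0$ and $0$ for $\rho>0$. Therefore
\[
a(T,Q(1)\bH)=\sum_{p\,\nmid\,\det b}\Phi(b)\,\ba(I(p^2T,b)).
\]
By \eqref{drop} this is congruent to $a(p^2T,\bC)$ modulo $\varpi^2$.
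\end{proof}

\section{The $p$-adic $L$-function}
Define a linear form on $M_{g+1}(Np)$ by
\[
\lambda(F)=\frac{[F,f]_{Np}}{C\,N^{g^2}\alpha\,a(S,f)\,\Omega(f)}.
\]
This space is finite dimensional, so $\lambda$ is a finite linear combination of Fourier coefficients. We fix one such expression and use it to extend $\lambda$ to all $q$-expansions.

The form $U_p^{2n}F^\eps_{g+1}$ has level $Np$, and $\alpha^{i!}\to1$. So \eqref{adj} and Proposition \ref{pullback} give
\begin{equation}\label{value}
\lambda(eF_{g+1}^\eps)=\alpha^{-2n}\lambda(U_p^{2n}F_{g+1}^\eps)=\frac{p^{ng^2}\alpha^{-2n}}{\prod_{i=1}^g(1-\xi(p)\beta_i)}\,\frac{\Ll^{(Np)}(\St(f),\chi\eps,0)}{\Omega(f)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmA} when $\chi(-1)=(-1)^{g+1}$]
By Lemma \ref{spec} and Proposition \ref{cong}, $e\bC$ is defined and has coefficients in $\Lambda$. Put
\[
\mu=\lambda(e\bC)\in\Lambda\otimes_{\mathcal O}\C_p.
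\]
This is a bounded measure, and its total mass is zero because $\bC(\one)=0$. For $\eps\neq\one$, divide \eqref{value} by $p^{ng(g-1)/2}G(\eps)^g$. By Lemma \ref{spec} and the first formula of \eqref{Qf}, the result is the required interpolation formula. Uniqueness holds because a measure is determined by its values on finite order characters.
\end{proof}

\begin{lemma}\label{classical}
The $q$-expansion $F'=\partial(e\bC)$ belongs to $M_{g+1}(Np)$, and
\[
\frac{\mathrm d}{\mathrm ds}L_p(f,\chi,s)\Big\vert_{s=0}=-\lambda(F').
\]
\end{lemma}
\begin{proof}
The finite dimensional space $M_{g+1}(Np)$ is cut out by linear relations, each involving finitely many Fourier coefficients. Such a relation holds for $(e\bC)(\eps)$ for every $\eps$. Hence it holds for $e\bC$, and so for $F'$. The derivative of $L_p(f,\chi,s)$ at $0$ is $-\int\log_py\,d\mu(y)=-\partial\mu=-\lambda(F')$.
\end{proof}

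\section{The derivative at the trivial zero}
\begin{proof}[Proof of Theorem \ref{ThmB} when $\chi(-1)=(-1)^{g+1}$]
The ideal $\Lambda\cap\varpi^2\mathcal R$ is closed in $\Lambda$, and $h$ is a unit of $\mathcal R$. So we may apply $e$ to the congruence of Proposition \ref{cong}. Since $e\bC\equiv\varpi F'\bmod\varpi^2$, this gives
\[
\varpi\,U_p^2F'\equiv Q(1)\,e\bH\pmod{\varpi^2}.
\]
Clearing denominators in \eqref{dQ}, we find $t\in\T$ with $x(t)\neq0$ and
\[
t\,(Q(1)-\alpha^2\delta\varpi)\in\varpi^2\,\T[1/p].
\]
Write $t$ as a polynomial over $\Lambda$ in the Hecke operators, and let $t_0$ be its specialization in weight $g+1$. Apply $t$ to the congruence above. As $e\bH\in h^{-1}\mathbb M$, we may then replace $Q(1)$ by $\alpha^2\delta\varpi$. Dividing by $\varpi$ and reducing modulo $\varpi$, we obtain
\[
t_0\,U_p^2F'=\alpha^2\delta\;t_0\,eF^{\one}_{g+1}.
\]
Both $F'$ and $eF^{\one}_{g+1}$ lie in $M_{g+1}(Np)$. We apply $\lambda$, use \eqref{adj} and cancel $x(t)\alpha^2$. By \eqref{value} with $n=0$,
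\[
\lambda(F')=\delta\,\lambda(eF^{\one}_{g+1})=\frac{\delta}{\prod_{i=1}^g(1-\beta_i)}\,\frac{\Ll^{(Np)}(\St(f),\chi,0)}{\Omega(f)}.
\]
The theorem follows from Lemma \ref{classical} and the value of $\delta$ in \eqref{dQ}.
\end{proof}

\subsection{The non-critical parity}\label{parity}
The statement in \cite{Ros} has no parity condition, so we also treat the case $\chi(-1)=(-1)^g$, in which $s=0$ is not critical. We claim that $\Ll^{(Np)}(\St(f),\chi\eps,0)=0$ for every $\eps$. Theorem \ref{ThmA} then holds with $\mu=0$, and both sides of the formula in Theorem \ref{ThmB} vanish.

For this parity, \cite[Theorem 3.1]{BS} has the same shape as the identity in the proof of Proposition \ref{pullback}, with two changes. The Eisenstein series is $\mathcal E_g(Z,s,\psi)$, of weight $g$, and a differential operator holomorphic in $s$ is applied to it before restriction. The quotient of Gamma functions becomes
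\[
\frac{\G_g(\frac s2+1)\,\G_g(\frac{s+1}2)}{\G_g(\frac{s+g}2)\,\G_g(\frac s2)},
\]
which is again finite and non-zero at $s=g$. It is therefore enough to show that $\mathcal E_g(Z,s,\psi)$ vanishes at $s=g$.

In \eqref{shimura} with $k=s=g$, the factor $A$ is finite. The numerator has a pole of order $\lfloor r/2\rfloor$ and the denominator one of order $\lceil(r+r_-)/2\rceil$. So the coefficient vanishes unless $r_-=0$ and $r$ is even. In that case $\psi\sigma_I(-1)=(-1)^{r/2}$, so $L(-r/2,\psi\sigma_I)=0$ and the coefficient vanishes as well. This completes the proofs of Theorems \ref{ThmA} and \ref{ThmB}.\qed

\end{document}
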